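\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Nonadiabatic Holonomic Gates in Passive Non-Hermitian Systems:\\ A Sharp Drive Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unequal decay rates distort a holonomic gate even when no quantum jump occurs. Recent three-level schemes remove this distortion exactly, but they use gain and assume that the two computational levels decay at the same rate. Here we treat a passive $\Lambda$ system with three arbitrary fixed rates and ordinary Hermitian drives. We prove that every single-qubit gate has an exact holonomic realization in the no-jump regime if and only if the available Rabi amplitude exceeds a threshold, which we give in closed form. At or below the threshold, no pulse produces a nontrivial unitary gate, holonomic or otherwise. Above it, the no-jump fidelity is unity and the success probability is independent of the input. For strong driving, the failure probability is at most of order the largest rate divided by the Rabi amplitude. The construction also gives an exact entangling gate under ideal Rydberg blockade.
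\end{abstract}
\maketitle

\section{INTRODUCTION}

A quantum processor needs gates that stay accurate while the underlying levels decay. Detecting decay events helps, because a flagged error is easier to correct than an unflagged one \cite{Wu}, and such detection has been demonstrated with atoms and superconducting qutrits \cite{Ma,Liu}. The runs in which nothing is detected still contain an error. They evolve under a non-Hermitian Hamiltonian \cite{Dalibard}, which attenuates different inputs by different amounts and thereby deforms the gate \cite{Sun}.

Holonomic quantum computation builds gates from the geometry of a closed path of subspaces. Its adiabatic form \cite{Zanardi} uses the Wilczek-Zee holonomy \cite{WZ}. Its faster nonadiabatic form \cite{Sjoqvist,Xu} uses Anandan's holonomy \cite{Anandan} and needs only three levels. Nonadiabatic gates have been realized in superconducting circuits, nuclear spins, and diamond \cite{Abdumalikov,Feng,Zu}. They populate an auxiliary level and are therefore directly exposed to the no-jump distortion.

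Two recent works remove this distortion exactly. Li, Zhang, Chen, and Liang \cite{Li} obtained arbitrary single-qubit holonomies with dissipation on all three levels. Their couplings are non-Hermitian, and their constraint $\theta_1=\theta_3+\theta$ with real $\theta$ forces the two computational rates to coincide. Restoring the norm also requires amplification, which enters their NOT gate as an upward jump of $\mathrm{Im}\,\theta_1$ at mid-gate. Zhang and Jing \cite{ZhangJing} use Hermitian couplings, but take lossless computational levels and a tailored, time-dependent gain and loss on the auxiliary level. Neither work determines what is possible when the losses are fixed by the hardware and only coherent drives are available.

In this Letter, we settle that question for all values of the three rates. We find the exact Rabi amplitude above which arbitrary holonomic gates with unit no-jump fidelity exist, without gain, non-Hermitian couplings, or a direct coupling of the qubit levels. The gates obey the instantaneous parallel-transport condition of Ref.~\cite{Sjoqvist}, and their propagator equals the holonomy up to the scalar attenuation that a passive system cannot avoid. We then bound this attenuation and extend the method to two qubits.

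\textit{General Framework}. Let $|0\rangle$ and $|1\rangle$ encode the qubit and let $|2\rangle$ be auxiliary. Between jumps the system evolves under
\begin{equation}
\begin{aligned}
H(t)&=H_c(t)-i\Gamma,\qquad \Gamma=\sum_{j=0}^{2}\Gamma_j|j\rangle\langle j|,\\
H_c(t)&=\Delta(t)|2\rangle\langle2|+\sum_{j=0}^{1}\big[\Omega_j(t)|2\rangle\langle j|+\mathrm{H.c.}\big].
\end{aligned}
\label{H}
\end{equation}
The constants $\Gamma_j\ge0$ are known but not adjustable. They collect decay and dephasing through $2\Gamma=\sum_kL_k^\dagger L_k$, where $L_k$ are the jump operators. A control is \emph{admissible} if it is piecewise continuous, $\Delta$ is real, and $|\Omega_0|^2+|\Omega_1|^2\le\Omega_m^2$. We label the qubit levels so that $a\equiv\Gamma_1-\Gamma_0\ge0$, and write $\Gamma_{\max}=\max_j\Gamma_j$ and $\delta=\Gamma_{\max}-\min_j\Gamma_j$.

The evolution carries $\mathcal M(0)=\mathrm{span}\{|0\rangle,|1\rangle\}$ into a plane $\mathcal M(t)$. Suppose that $\mathcal M(T)=\mathcal M(0)$. Let the columns of $V(t)$ be an orthonormal frame of $\mathcal M(t)$ that equals $(|0\rangle,|1\rangle)$ at $t=0$ and $t=T$. In this frame the propagator $K$ and the holonomy $W$ obey
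\begin{equation}
\dot K=(iA-iV^\dagger H_cV-V^\dagger\Gamma V)K,\qquad \dot W=iAW,
\end{equation}
with $A=iV^\dagger\dot V$ and $K(0)=W(0)=I$. The unitary $W(T)$ depends only on the path of planes. If
\begin{equation}
V^\dagger(t)H_c(t)V(t)=0\quad\text{for all }t,
\label{parallel}
\end{equation}
the drive contributes no dynamical phase, and
\begin{equation}
K(T)=W(T)\,\mathcal T\exp\Big[-\int_0^TW^\dagger V^\dagger\Gamma VW\,dt\Big].
\label{factor}
\end{equation}
The last factor is the no-jump distortion. We call a cyclic evolution an \emph{exact holonomic gate} if Eq.~(\ref{parallel}) holds and, up to a global phase,
\begin{equation}
K(T)=\sqrt p\;W(T).
\label{exact}
\end{equation}
Every input then survives with the same probability $p>0$ and undergoes exactly the gate $W(T)$. If all $\Gamma_j>0$, the norm strictly decreases, so $p<1$ is unavoidable. From now on, $K$ and $W$ denote final values.

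Our main result is that every single-qubit gate has an admissible exact holonomic realization if and only if $\Omega_m>\Omega_c$, where
\begin{equation}
\Omega_c^2=\max_{j\in\{0,1\}}\ \max_{\Gamma_0\le\mu\le\Gamma_1}(\mu-\Gamma_j)(\Gamma_2-\mu).
\label{threshold}
\end{equation}
For $a=0$ the threshold vanishes. For $a>0$ it is positive, because the two products have opposite signs at any interior point $\mu\ne\Gamma_2$. For a short-lived auxiliary level, $\Gamma_2-\Gamma_1\ge a$, it is
\begin{equation}
\Omega_c=\sqrt{(\Gamma_1-\Gamma_0)(\Gamma_2-\Gamma_1)}.
\end{equation}
For $\Gamma_0\le\Gamma_2\le\Gamma_1$ it is $\max_j|\Gamma_2-\Gamma_j|/2$, the larger of the exceptional-point couplings of the two transitions.

\textit{Necessity of the threshold}. For $a=0$ and $\Omega_m=0$ only the identity is produced, so let $a>0$ and $\Omega_m\le\Omega_c$. Choose $j$ and $\mu$ attaining the maximum in Eq.~(\ref{threshold}). Both factors there are positive if $j=0$, and both are negative if $j=1$. For any solution $|\psi(t)\rangle$, put $c_k=e^{\mu t}\langle k|\psi\rangle$ and
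\begin{equation}
J=|c_0|^2-|c_1|^2-(-1)^j|c_2|^2.
\end{equation}
Monotone indefinite forms of this kind are a standard tool for separating growth rates \cite{Wojtkowski}. The detuning does not change $J$. Neither does the drive on the other qubit level, since that level and $|2\rangle$ enter $J$ with the same sign. Hence
\begin{align}
\tfrac12\dot J\ge{}&(\mu-\Gamma_0)|c_0|^2+(\Gamma_1-\mu)|c_1|^2\nonumber\\
&+|\Gamma_2-\mu||c_2|^2-2\Omega_m|c_jc_2|\nonumber\\
\ge{}&\Big(\sqrt{|\mu-\Gamma_j|}\,|c_j|-\sqrt{|\Gamma_2-\mu|}\,|c_2|\Big)^2.
\end{align}
Thus $J$ never decreases, and for the input $|j\rangle$ it strictly increases at short times. Now sum $J$ over the inputs $|0\rangle$ and $|1\rangle$. The sum starts at zero, so every cyclic evolution with $T>0$ satisfies
\begin{equation}
\mathrm{Tr}(K^\dagger\sigma_zK)>0.
\end{equation}
This trace vanishes for any multiple of a unitary. Therefore no pulse of positive duration implements a unitary gate, not even the identity. The argument does not use Eq.~(\ref{parallel}) and is unchanged by arbitrary real detunings on all three levels.

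\textit{Construction of arbitrary holonomic single-qubit gates}. When $a>0$, decay rotates any superposed dark state into the bright state. We let the dark state decay freely and rotate the drive so that it stays dark. Define
\begin{equation}
\begin{aligned}
|b\rangle&=\cos\chi|0\rangle+e^{i\zeta}\sin\chi|1\rangle,\\
|d\rangle&=-\sin\chi|0\rangle+e^{i\zeta}\cos\chi|1\rangle,
\end{aligned}
\end{equation}
with constant $\zeta$ and $\dot\chi=a\sin\chi\cos\chi$. Thus $\tan\chi(t)=e^{at}\tan\chi_0$, where $\chi_0\in[0,\pi/2]$. Writing $\Gamma_b=\langle b|\Gamma|b\rangle$ and $\Gamma_d=\langle d|\Gamma|d\rangle$, we have $\langle d|\Gamma|b\rangle=\dot\chi$ and $(\partial_t+\Gamma)|d\rangle=\Gamma_d|d\rangle$. Complete $|d\rangle$ to an orthonormal basis with
\begin{equation}
\begin{aligned}
|u\rangle&=\cos\theta|b\rangle+e^{i\varphi}\sin\theta|2\rangle,\\
|v\rangle&=-\sin\theta|b\rangle+e^{i\varphi}\cos\theta|2\rangle,
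\end{aligned}
\end{equation}
where $\theta(t)$ and $\varphi(t)$ are free real functions. We apply $\Omega_j=\Omega\langle b|j\rangle$ with
\begin{equation}
\begin{aligned}
\Omega&=e^{i\varphi}(\dot\varphi\sin\theta\cos\theta+iw),\qquad
\Delta=-2\dot\varphi\cos^2\theta,\\
w&=\dot\theta+(\Gamma_2-\Gamma_b)\sin\theta\cos\theta .
\end{aligned}
\label{pulse}
\end{equation}
This pulse is admissible when $|\Omega|\le\Omega_m$. At $\Gamma=0$ it reduces to the known inverse-engineered holonomic pulse \cite{Zhao}.

Substitution gives $H_c|d\rangle=0$, $\langle u|H_c|u\rangle=0$, and
\begin{equation}
\langle v|(\partial_t+\Gamma)|u\rangle=w+i\dot\varphi\sin\theta\cos\theta=-i\langle v|H_c|u\rangle .
\end{equation}
No amplitude therefore flows into $|v\rangle$. If $\theta(0)=0$, then $\mathcal M(t)=\mathrm{span}\{|d\rangle,|u\rangle\}$ and Eq.~(\ref{parallel}) holds. A state $x|d\rangle+y|u\rangle$ obeys
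\begin{equation}
\begin{aligned}
\dot x&=-\Gamma_dx-2\dot\chi\cos\theta\,y,\\
\dot y&=-(\Gamma_u+i\dot\varphi\sin^2\theta)\,y,
\end{aligned}
\label{xy}
\end{equation}
where $\Gamma_u=\Gamma_b\cos^2\theta+\Gamma_2\sin^2\theta$. These equations are triangular, as in the passage method of Ref.~\cite{JinJing}, so $K$ follows by quadrature. Parallel transport, which defines $W$, instead obeys $\dot x=-\dot\chi\cos\theta\,y$ and $\dot y=\dot\chi\cos\theta\,x-i\dot\varphi\sin^2\theta\,y$.

The plane closes at time $\tau$ if $\theta(\tau)=0$, which we call a \emph{return loop}, or if $\theta(\tau)=\pi$, which we call a \emph{reflection loop}. A loop is \emph{real} if $\zeta=\varphi=0$, and then $K$ and $W$ are real matrices. With $R(\omega)=e^{-i\omega\sigma_y}$, integrating the transport equations for real return and reflection loops gives, respectively,
\begin{align}
W&=R(\omega),&\omega&=\textstyle\int(1-\cos\theta)\,d\chi,\label{Wreturn}\\
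W&=-R(\omega)\sigma_z,&\omega&=\chi_0+\chi(\tau)+\textstyle\int\cos\theta\,d\chi .\label{Wreflect}
\end{align}

For $a=0$, two loops suffice. A return loop gives
\begin{equation}
K=e^{-\Gamma_0\tau}\big(|d\rangle\langle d|+re^{-i\phi}|b\rangle\langle b|\big),
\end{equation}
with $\phi=\int\sin^2\theta\,d\varphi$ and $r=\exp[-(\Gamma_2-\Gamma_0)\int\sin^2\theta\,dt]$. Take $|b\rangle$ to be the $+1$ eigenstate of $\vec n\cdot\vec\sigma$ and set $\phi=-\Phi/2$. Then repeat the loop with $|b\rangle$ and $|d\rangle$ exchanged and $\varphi\to-\varphi$. Both eigenstates acquire the same attenuation, so
\begin{equation}
K=re^{-2\Gamma_0\tau}W,\qquad W=e^{i(\Phi/2)\vec n\cdot\vec\sigma}.
\label{twoloop}
\end{equation}
Small $\theta$ and slow motion make these loops admissible for every $\Omega_m>0$. Balancing loss by exchanging two states is the idea behind measurement reversal \cite{Korotkov} and the no-jump echo of dual-rail qubits \cite{Teoh}.

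For $a>0$, the distortions at different times do not commute, and a simple exchange no longer cancels them in general. We instead build sequences that have trivial holonomy and undo the distortion. Assume $\Omega_m>\Omega_c$. Call a pair $(K,W)$ \emph{available} if a finite admissible sequence of loops produces it, each entry up to a nonzero scalar. Available pairs multiply under concatenation. Reversing the sign of $\Omega_1$ gives the \emph{mirror} pair $(\sigma_zK\sigma_z,\sigma_zW\sigma_z)$. We proceed in four steps.

(i) \emph{The pair $(D_s,I)$, with $D_s=e^{s\sigma_z}$, is available for every real $s$.} Waiting for a time $2s/a$ gives any $s\ge0$. It remains to reach arbitrarily negative $s$.

Suppose first that $\Gamma_2\notin[\Gamma_0,\Gamma_1]$. Use a real return loop with $|b\rangle=|j\rangle$, where $j=0$ if $\Gamma_2>\Gamma_1$ and $j=1$ if $\Gamma_2<\Gamma_0$. Then $W=I$, $K$ is positive and diagonal, and
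\begin{equation}
|w|\le|\dot\theta|+\sqrt{(\Gamma_u-\Gamma_j)(\Gamma_2-\Gamma_u)} .
\end{equation}
By Eq.~(\ref{threshold}), a slow admissible ramp of $\theta$ carries $\Gamma_u$ from $\Gamma_j$ across $[\Gamma_0,\Gamma_1]$ and slightly beyond. At that point the input $|0\rangle$ decays faster than the input $|1\rangle$. Holding $\theta$ there before ramping back makes $s$ as negative as desired.

Suppose next that $\Gamma_2\in[\Gamma_0,\Gamma_1]$. Then $|w|\le|\dot\theta|+\Omega_c$, so for large $\tau$ the real reflection loop $\theta=\pi t/\tau$ is admissible for every $\chi_0$. Its propagator is diagonal with signs $(-,+)$ at $\chi_0=0$ and $(+,-)$ at $\chi_0=\pi/2$. In both cases the moduli of the two entries differ by a factor of at most $e^{\delta\tau}$. For any $s>\delta\tau/2$, the continuous function $\mathrm{Tr}(D_sK)$ therefore changes sign and vanishes at some $\chi_0$. A traceless $2\times2$ matrix squares to a scalar, and $W$ is a reflection by Eq.~(\ref{Wreflect}). Hence
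\begin{equation}
KD_sK\propto D_{-s},\qquad W^2=I.
\label{echo}
\end{equation}
Two such loops separated by a wait give $(D_{-s},I)$.

Step (i) lets us \emph{balance} a propagator without changing its holonomy. Let $M$ be real, with $\det M=1$, positive diagonal entries, and $q=M_{01}M_{10}\ne0$. Choose
\begin{equation}
e^{2(s+s')}=M_{11}/M_{00},\qquad e^{2(s-s')}=|M_{10}/M_{01}|.
\label{balance}
\end{equation}
Then $D_sMD_{s'}$ has equal diagonal entries and off-diagonal entries of equal modulus. For $q>0$ it is $e^{\beta\sigma_x}$ with $\sinh^2\beta=q$. For $q<0$ it is $R(\alpha)$ with $|\alpha|<\pi/2$ and $\sin\alpha=\mathrm{sgn}(M_{10})\sqrt{-q}$.

(ii) \emph{Every rotation about $z$ has an exact holonomic realization.} A return loop with $|b\rangle=|0\rangle$ has $W=\mathrm{diag}(e^{-i\phi},1)$ and $K\propto D_sW$ for some $s$. Any $\phi$ is admissible with small $\theta$ and slow winding of $\varphi$. Step (i) removes $D_s$.

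(iii) \emph{A pair $(e^{\beta\sigma_x},R(\omega))$ with $\beta\ne0$ is available.} For $\Gamma_2\notin[\Gamma_0,\Gamma_1]$, take the real return loop
\begin{equation}
\theta=\eta\sin(\pi t/\tau),\qquad 0<\chi_0<\pi/2,
\label{shallow}
\end{equation}
which is admissible for fixed $\tau$ and small $\eta$. On $\mathcal M(t)$ we have $\langle2|\psi\rangle=\tan\theta\langle b|\psi\rangle$. The qubit component of the state thus evolves with generator $-\Gamma-w\tan\theta|b\rangle\langle b|$. To first order in $w\tan\theta=O(\eta^2)$, the off-diagonal entries are
\begin{equation}
K_{jk}=-e^{-\Gamma_j\tau}\!\int_0^\tau[\theta\dot\theta+(\Gamma_2-\Gamma_b)\theta^2]h_{jk}\,dt+O(\eta^4),
\end{equation}
where $h_{jk}=e^{(\Gamma_j-\Gamma_k)t}\sin\chi\cos\chi>0$. Since $\dot h_{jk}=2(\Gamma_j-\Gamma_b)h_{jk}$, integration by parts gives
\begin{equation}
K_{jk}=-e^{-\Gamma_j\tau}(\Gamma_2-\Gamma_j)\int_0^\tau\theta^2h_{jk}\,dt+O(\eta^4).
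\end{equation}
Thus $K_{01}K_{10}>0$ for small $\eta\neq0$. The expansion is needed only for this sign. Balancing the exact $K$ gives the required pair.

For $\Gamma_2\in[\Gamma_0,\Gamma_1]$, use the reflection loops of step (i), which have $\det K<0$ by Eq.~(\ref{factor}). The ratio $K_{00}K_{11}/\det K$ equals $1$ at $\chi_0=0$ and vanishes where $K_{00}$ changes sign. It therefore equals $1/2$ for some $\chi_0$. Preceding that loop by the exact $\sigma_z$ gate and balancing gives $(R(\pm\pi/4),R(\omega))$. Combining this pair with its mirror and with $D_\beta$ gives $R(\pi/4)D_\beta R(-\pi/4)=e^{\beta\sigma_x}$, with holonomy $I$.

(iv) \emph{Every real distortion can be undone.} The pair from step (iii) and its mirror produce, with holonomy $I$, the propagator
\begin{equation}
N=e^{\beta\sigma_x}D_se^{-\beta\sigma_x}.
\end{equation}
It has $\det N=1$, $\mathrm{Tr}\,N>0$, and $N_{10}=-N_{01}=\sinh s\sinh2\beta$. Given $0<|\alpha|<\pi/2$, choose $s$ so that $N_{10}=\sin\alpha$. Then $N_{00}N_{11}=\cos^2\alpha$, both diagonal entries are positive, and balancing yields $(R(\alpha),I)$. This is the composition of boosts into a Wigner rotation \cite{Wigner}. Repetition gives every $\alpha$. By the singular-value decomposition, any real $G$ with $\det G>0$ is proportional to some $R(\alpha)D_sR(\alpha')$. Hence $(G,I)$ is available.

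Finally, by Eq.~(\ref{Wreturn}), the loops in Eq.~(\ref{shallow}) realize $W=R(\omega)$ for every sufficiently small $\omega>0$, whatever the value of $\Gamma_2$. Following such a loop by $(WK^{-1},I)$ gives $(W,W)$. Repetition gives every rotation about $y$, and step (ii) completes the Euler decomposition. Every single-qubit gate therefore has an exact holonomic realization with finitely many loops whenever $\Omega_m>\Omega_c$. This proves the main result.

The NOT gate illustrates the scheme in closed form. For $a=0$, run $\theta$ from $0$ to $\pi$ with $|b\rangle=(|0\rangle+|1\rangle)/\sqrt2$. Then run it from $0$ to $\pi/2$ and back with $|b\rangle=(|0\rangle-|1\rangle)/\sqrt2$. Keep $\varphi=0$ and $|\dot\theta|=2\pi/T$ throughout. Each loop has $\int\sin^2\theta\,dt=T/4$, so
\begin{equation}
K=-\sqrt p\,\sigma_x,\qquad p=e^{-(3\Gamma_0+\Gamma_2)T/2}.
\end{equation}
The parameters of Ref.~\cite{Li}, $\Gamma_2=4\Gamma_0=4\pi\times10^3\,\mathrm{s}^{-1}$ and $T=100\,$ns, give $p\simeq0.9989$ with unit no-jump fidelity.

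For unequal rates, consider $\Gamma_2=(\Gamma_0+\Gamma_1)/2$. This describes harmonic damping of a ladder whose middle level is auxiliary, as in the transmon encoding of Ref.~\cite{Abdumalikov}. A single real loop suffices:
\begin{equation}
\begin{aligned}
\theta&=\pi t/T,\qquad\tan\chi=e^{a(t-T/2)},\\
w&=\frac\pi T-\frac a4\tanh[a(t-T/2)]\sin\frac{2\pi t}T .
\end{aligned}
\end{equation}
About $t=T/2$, the functions $\Gamma_d-\Gamma_2$, $\Gamma_u-\Gamma_2$, and $\cos\theta$ are odd. The functions $\dot\chi$ and $f(t)=\exp\int_0^t(\Gamma_d-\Gamma_u)dt'$ are even. The mixing term in Eq.~(\ref{xy}) is proportional to $\int f\dot\chi\cos\theta\,dt$ and vanishes, and both diagonal factors equal $e^{-\Gamma_2T}$. Also $\int\cos\theta\,d\chi=0$ and $\chi_0+\chi(T)=\pi/2$. Hence $W=-\sigma_x$ and $K=e^{-\Gamma_2T}W$. Here $\Omega_c=a/4$, so the pulse is admissible with $T=\pi/(\Omega_m-\Omega_c)$ at any amplitude above threshold.

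\textit{Gate Time and Success Probability}. Near the threshold the general sequence can be long and $p$ small. We now show that strong driving makes it efficient. Let $\epsilon=\delta/\Omega_m$ be small. All constants implied by $O(\cdot)$ in this section are independent of the rates and of the target gate.

A linear ramp with $|\dot\theta|=\Omega_m/2$ is admissible for $\epsilon\le1$. At $\theta=\pi/2$, changing $\varphi$ requires no drive. Any phase $\phi$ thus takes time $O(1/\Omega_m)$, and Eq.~(\ref{twoloop}) covers $a=0$.

For $a>0$, the pair $(D_s,I)$ takes time $O(1/\Omega_m+|s|/\delta)$. If $a\ge\delta/2$, this follows from waiting and from Eq.~(\ref{echo}) with $\tau=2\pi/\Omega_m$. That echo is now admissible for any ordering of the rates. If $a<\delta/2$, then $\Gamma_2$ lies outside $[\Gamma_0,\Gamma_1]$, more than $\delta/2$ from both ends. Holding $\theta=\pi/2$ with $|b\rangle=|0\rangle$ or $|1\rangle$ changes $s$ at the rate $(\Gamma_1-\Gamma_2)/2$ or $(\Gamma_2-\Gamma_0)/2$. These rates have opposite signs and moduli above $\delta/4$. In either case, corrections with $s=O(\epsilon)$ and exact $z$ rotations take time $O(1/\Omega_m)$.

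Next take the real reflection loop with $\tau=2\pi/\Omega_m$. As $\chi_0$ runs from $0$ to $\pi/2$, the angle in Eq.~(\ref{Wreflect}) runs continuously from $0$ to $\pi$. Choose $\omega=\pi/8$ and precede the loop by the exact $\sigma_z$ gate. By Eq.~(\ref{factor}), the propagator normalized to unit determinant is
\begin{equation}
M=R(\pi/8)\,[I+S+O(\epsilon^2)],
\end{equation}
where $S=O(\epsilon)$ is real, symmetric, and traceless. The first-order change of $M_{00}M_{11}$ is $\cos(\pi/8)\,\mathrm{Tr}[R(\pi/8)S]=0$. Balancing with $s,s'=O(\epsilon)$ therefore gives $(R(\alpha),R(\pi/8))$ with $\alpha=\pi/8+O(\epsilon^2)$.

To remove the remaining mismatch, use copies of this pair and its mirror to form $M'=R(\alpha_1)D_sR(\alpha_2)$, with $(\alpha_1,\alpha_2)=(\alpha,\alpha)$ or $(3\alpha,-\alpha)$. Both choices have holonomy exactly $R(\pi/4)$, and
\begin{equation}
M'_{00}M'_{11}=\cos^22\alpha-\sin2\alpha_1\sin2\alpha_2\sinh^2s .
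\end{equation}
The first term is $1/2+O(\epsilon^2)$. The product of sines is $1/2+O(\epsilon^2)$ for the first choice and $-1/2+O(\epsilon^2)$ for the second. One choice thus gives $M'_{00}M'_{11}=1/2$ exactly, with $s=O(\epsilon)$. Since $M'=R(\pi/4)+O(\epsilon)$, a final balancing with parameters $O(\epsilon)$ yields the exact gate $R(\pi/4)$.

This gate and its mirror conjugate $z$ rotations into $x$ rotations, so any target needs only a bounded number of these operations. Moreover, the norm cannot decay faster than $e^{-\Gamma_{\max}t}$. There are consequently absolute constants $\epsilon_0,C>0$ such that, for $\delta\le\epsilon_0\Omega_m$, every single-qubit gate has an exact holonomic realization with
\begin{equation}
T\le\frac{C}{\Omega_m},\qquad p\ge\exp\Big(-\frac{2C\,\Gamma_{\max}}{\Omega_m}\Big).
\label{cost}
\end{equation}
The scaling of $T$ is optimal. From the input $|0\rangle$, Eq.~(\ref{H}) gives $|\langle2|\psi\rangle|\le\Omega_mt$ and hence $|\langle1|\psi\rangle|\le\Omega_m^2t^2/2$. Any NOT gate with $p\ge1/4$ therefore needs $T\ge1/\Omega_m$. We have not optimized $C$.

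\textit{Construction of an entangling gate}. Consider two identical, individually addressed atoms $A$ and $B$ under ideal Rydberg blockade, which removes the state $|22\rangle$. Assume $g\equiv\Gamma_2-\Gamma_1>a$ and $\Omega_m>(\Gamma_2-\Gamma_0)/2$, so that all slow real loops are admissible. We adapt the sequence of Ref.~\cite{Jaksch}.

First ramp atom $A$ to $\theta=\pi/2$ with $|b\rangle=|1\rangle$. Next apply to $B$ a reflection loop on $|0\rangle$ and a return loop on $|1\rangle$, each with a pause at $\theta=\pi/2$. Choose the pauses so that $(\Gamma_2-\Gamma_j)\int\sin^2\theta\,dt$ has the same value $\ell$ for both loops. Then ramp $A$ back.

If $A$ started in $|1\rangle$, atom $B$ is blocked and decays freely. Otherwise $B$ acquires the additional factor $-e^{-\ell}\sigma_z$. Equation~(\ref{parallel}) holds in both sectors, and
\begin{equation}
W=\mathrm{diag}(-1,1,1,1),\qquad K\propto(D_{s_A}\otimes D_{s_B})W
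\end{equation}
for some real $s_A$ and $s_B$.

Now append, one at a time, a real return loop on each qubit level of each atom. Pauses at $\theta=\pi/2$ change $(2s_A,2s_B)$ at the rates $(-g,a)$, $(a,-g)$, $(a+g,a)$, and $(a,a+g)$. The first two vectors sum to a negative multiple of $(1,1)$ and lie on opposite sides of that line. The last two sum to a positive multiple of $(1,1)$. Nonnegative combinations of the four therefore cover the plane, and suitable pauses cancel both $s_A$ and $s_B$, including the contributions of the ramps. The result is an exact holonomic controlled-phase gate.

\textit{Robustness Against Systematic Errors and Quantum Jumps}. Static phase offsets of the two drives conjugate Eq.~(\ref{H}) by a diagonal unitary that commutes with $\Gamma$. A single-qubit gate then remains exactly holonomic, with the same $p$ and rotation angle $\Phi$. Its axis $\vec n$ turns about $z$ by the relative offset $\vartheta$, which gives the trace fidelity
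\begin{equation}
F=\big|1-(1-n_z^2)\sin^2(\Phi/2)(1-\cos\vartheta)\big|.
\end{equation}
To second order in $\vartheta$ this is the result of Ref.~\cite{Li}, so that robustness is retained without gain and with unequal rates.

Now let the true Hamiltonian $H'$ be passive but contain errors in the amplitudes, detuning, or rates, and set $\xi=\int_0^T\|H'-H\|\,dt$. Both evolutions are contractions, so by Duhamel's formula their outputs differ in norm by at most $\xi$. The ideal output has norm $\sqrt p$. The normalized outputs therefore satisfy
\begin{equation}
1-|\langle\psi|\psi'\rangle|^2\le\xi^2/p .
\end{equation}
As in Ref.~\cite{Li}, exactness relies on calibrated rates and timing. The conditional error is at most quadratic in their miscalibration.

Finally, expanding the Lindblad evolution in the number of jumps \cite{Dalibard} gives, for any qubit input $\rho$,
\begin{equation}
\rho(T)=p\,W\rho W^\dagger+\mathcal J(\rho),
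\end{equation}
where $\mathcal J$ is completely positive and $\mathrm{Tr}\,\mathcal J(\rho)=1-p$. Without monitoring, every pure input thus reaches its target with fidelity at least $p$. If all jumps are flagged and the flagged qubits discarded, the operation is exactly the ideal gate followed by an erasure of input-independent probability $1-p$. Undetected jumps are not corrected, and the additional loops can make them more likely.

\section{Conclusion}

We have determined when a passive three-level system supports arbitrary holonomic gates with unit no-jump fidelity. For any three decay rates, the necessary and sufficient condition is that the Rabi amplitude exceed the threshold in Eq.~(\ref{threshold}). The same threshold applies to general unitary gates, so requiring a gate to be holonomic does not raise the drive strength needed. Gain, non-Hermitian couplings, and equal computational lifetimes are all unnecessary. The remaining cost is an input-independent jump probability, which is $O(\Gamma_{\max}/\Omega_m)$ for strong driving. The method also yields an exact entangling gate under ideal blockade. Finding the largest success probability for a given gate and given rates remains open.

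\end{document}
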